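\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}

\title{Optimal multiplier degrees on finite sets and on the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite subset of $\RR^n$ with Hilbert function $H$. Blekherman, Gouveia and Pfeiffer proved that every nonnegative polynomial of degree $2s$ on it has a non-zero sum of squares multiplier of degree at most $2k$ when $H(k)+H(k+s)>H(2k+2s)$. We replace $2k+2s$ by $2k+s+1$, remove the restriction on the degree of the polynomial, and show that a single square suffices. We then find the optimal bound for strictly positive multipliers: for every Hilbert function we determine exactly which degrees certify all positive functions on all sets with that Hilbert function. The worst case is always attained by a linear polynomial. On the hypercube we show that the bound of Blekherman, Gouveia and Pfeiffer, known to be tight for quadratics, is tight for every $s$. We also answer their question on strictly positive multipliers, and give the exact trade-off between the degrees of such a multiplier and of the numerator when the latter is larger.
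\end{abstract}

\maketitle

\section{Introduction}

A standard way to prove that a polynomial $p$ takes no negative values on a finite set $X\subset\RR^n$ is to exhibit a sum of squares that agrees with $p$ on $X$. Once the degree is fixed the search is a semidefinite program, and this is the basis of the relaxations of Lasserre and Parrilo \cite{Lasserre,Parrilo}. Following Hilbert's 17th problem, one can lower the degree by allowing a denominator. One then looks for a sum of squares $u$, called a \emph{multiplier}, such that $pu$ is a sum of squares on $X$.

Blekherman, Gouveia and Pfeiffer \cite{BGP} bounded the degree of $u$ in terms of the Hilbert function of $X$, and showed that their bound is attained by a quadratic polynomial on the hypercube $C=\{0,1\}^n$. Their multipliers may vanish at some points of $X$, and at those points they prove nothing about $p$. This leaves three questions. What is the best bound that the Hilbert function can give? What does it cost to make the multiplier strictly positive? Is the bound tight on $C$ beyond quadratics? We strengthen the general bound, find its optimal form for strictly positive multipliers of positive functions, and settle the last two questions on the hypercube.

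\subsection{Background, Discussion and Main Results.}
All finite sets $X\subset\RR^n$ are nonempty, and $a,b\in\NN=\{0,1,\dots\}$. Let $V_t(X)$ be the space of functions on $X$ given by polynomials of degree at most $t$, with $V_t(X)=0$ for $t<0$. The \emph{Hilbert function} of $X$ is $H_X(t)=\dim V_t(X)$, and the \emph{$h$-vector} of $X$ is the sequence $h_i=H_X(i)-H_X(i-1)$. A function is \emph{$t$-sos} if it is a sum of squares of elements of $V_t(X)$. As in \cite{BGP}, we call $p$ \emph{$(a,b)$-rsos} if there is a non-zero $a$-sos function $u$ such that $pu$ is $b$-sos. If $u$ is strictly positive on $X$ we call it an \emph{$(a,b)$-certificate} for $p$. The certificates that we construct all have the form $1+\sum g_i^2$ with $g_i\in V_a(X)$.

The main theorem of \cite{BGP} says that a nonnegative $p\in V_{2s}(X)$ is $(k,k+s)$-rsos if
\begin{equation}\label{eq:BGP}
H_X(k)+H_X(k+s)>H_X(2k+2s).
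\end{equation}
Sharp bounds of a similar kind were later found for projective curves \cite{BSV}. For finite sets we know of no improvement of \eqref{eq:BGP}. Our first result, taken with $(a,b)=(k,k+s)$ and $s\geq1$, has a weaker hypothesis and a stronger conclusion.

\begin{theorem}\label{thm:one}
Let $X\subset\RR^n$ be finite and suppose that
$$H_X(a)+H_X(b)>H_X(a+b+1).$$
Then for every nonnegative function $p$ on $X$, of any degree, there are a non-zero $g\in V_a(X)$ and an $f\in V_b(X)$ with $pg^2=f^2$.
\end{theorem}

In Section \ref{sec:converse} we show that this hypothesis cannot be weakened for the Hilbert function of any number of general points, or of any complete intersection, in any dimension. For sets in the plane we give the optimal hypothesis for every Hilbert function. We have not determined it for all Hilbert functions in higher dimension.

For certificates we do have the answer in every dimension. An \emph{order ideal} is a subset of $\NN^n$ that is closed under decreasing coordinates. An \emph{$O$-sequence} is a sequence $e=(e_0,e_1,\dots)$ that counts, by degree, the elements of a finite nonempty order ideal. Macaulay \cite{Macaulay} characterized these sequences numerically, and they are exactly the $h$-vectors of finite sets \cite{GMR}.

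\begin{theorem}\label{thm:optimal}
Let $h$ be an $O$-sequence and let $a,b\in\NN$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $O$-sequence $e$ with $e_i\leq h_i$ for all $i$ satisfies
$$e_0+\dots+e_a>e_{b+1}+e_{b+2}+\cdots.$$
\item[(ii)] On every finite set with $h$-vector $h$, every strictly positive function has an $(a,b)$-certificate.
\item[(iii)] On every finite set with $h$-vector $h$, every strictly positive polynomial of degree at most one has an $(a,b)$-certificate.
\end{enumerate}
\end{theorem}

Thus (i) is the best possible bound in terms of the Hilbert function for positive polynomials of any given degree $r\geq1$, and it does not depend on $r$. The main step is the construction of the sets on which (iii) fails. We place points on parallel lines at widely separated scales, and use matroid base packing to decide which lines carry a point at which scale.

We turn to the hypercube, where the picture without multipliers is well understood. Grigoriev \cite{Grigoriev} and Laurent \cite{Laurent} showed that quadratics can require squares of degree about $n/2$, and Fawzi, Saunderson and Parrilo \cite{FSP} proved the upper bound conjectured by Laurent. Sakaue, Takeda, Kim and Ito \cite{STKI} extended it:
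\begin{equation}\label{eq:STKI}
\text{every nonnegative $p\in V_r(C)$ is $\lceil (n+r-1)/2\rceil$-sos.}
\end{equation}
Kurpisz, Lepp\"anen and Mastrolilli \cite{KLM} proved that \eqref{eq:STKI} is tight for even $r$ and odd $n$. With multipliers, \eqref{eq:BGP} holds on $C$ as soon as $2k+s\geq n$, and \cite[Theorem 1.2]{BGP} shows that this is tight for $s=1$. We show that it is always tight.

\begin{theorem}\label{thm:cube}
Let $k\geq0$ and $s\geq1$, and suppose that $m=2k+s+1\leq n$. Put
$$q=\prod_{i=1}^s\bigl(2(x_1+\dots+x_m)-2k-2i+1\bigr).$$
Then $q^2-1$ is nonnegative on $C$ and is not $(k,k+s)$-rsos. Hence all nonnegative elements of $V_{2s}(C)$ are $(k,k+s)$-rsos if and only if $2k+s\geq n$.
\end{theorem}

The proof is a count of signs and needs no representation theory. Our last result concerns certificates on $C$ and on its subsets.

\begin{theorem}\label{thm:tradeoff}
\leavevmode
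\begin{enumerate}
\item Let $X\subseteq C$ and $a+b\geq n$. Let $p$ be nonnegative on $X$, and either strictly positive or of degree at most $b$. Then $p$ has an $(a,b)$-certificate.
\item Let $2\leq r\leq n$ and $a<b$. All nonnegative elements of $V_r(C)$ have $(a,b)$-certificates if and only if
$$2b\geq n+r-1,\qquad\text{or}\qquad a+b\geq n\ \text{ and }\ b\geq r.$$
\end{enumerate}
\end{theorem}

Let $d=\lfloor n/2\rfloor$. For a quadratic nonnegative on a subset of $C$, \cite[Theorem 2.5]{BGP} gives a $(d+1,d+2)$-certificate of the form $1+\sum g_i^2$, and its authors ask whether $(d,d+1)$ is enough. Part (1) shows that it is.

\section{Upper Bounds on Multipliers}

We identify $\mu\in\RR^X$ with the linear functional $\mu(f)=\sum_{v\in X}\mu_vf(v)$. Say that $\mu$ \emph{obstructs} $p$ if
$$\mu(f^2)>0\ \text{ for all non-zero } f\in V_b(X),\qquad \mu(pg^2)<0\ \text{ for all non-zero } g\in V_a(X).$$
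In that case $p$ is not $(a,b)$-rsos, as we see by applying $\mu$ to an identity $p\sum g_i^2=\sum f_j^2$.

Call $A\subseteq X$ a \emph{$t$-basis} if the restriction map $V_t(X)\to\RR^A$ is bijective. We begin with an exact criterion for a single set $X$. It comes from the classical linearization of rational interpolation, applied to $\sqrt p$.

\begin{proposition}\label{prop:bases}
The following are equivalent.
\begin{enumerate}
\item No $a$-basis of $X$ is disjoint from a $b$-basis of $X$.
\item Every nonnegative function $p$ on $X$ satisfies $pg^2=f^2$ for some non-zero $g\in V_a(X)$ and some $f\in V_b(X)$.
\item Every nonnegative function on $X$ is $(a,b)$-rsos.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1) and consider the linear map
$$V_a(X)\oplus V_b(X)\to\RR^X,\qquad (g,f)\mapsto\sqrt p\,g-f.$$
If it were injective, its matrix would have a non-zero minor using all columns. A non-zero term in the Laplace expansion of this minor along the first $H_X(a)$ columns would give an $a$-basis and a disjoint $b$-basis. So the kernel contains a non-zero pair $(g,f)$. Here $g\neq0$, since $f=\sqrt p\,g$, and (2) follows.

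Clearly (2) implies (3). Finally let $A$ be an $a$-basis disjoint from a $b$-basis $B$. For small $\varepsilon>0$ the functional $\mathbf 1_B-\varepsilon\mathbf 1_A$ obstructs the indicator function $\mathbf 1_A$. Thus (3) implies (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Suppose that $A$ is an $a$-basis disjoint from a $b$-basis $B$, and let $v\in A$. Choose an affine function $\ell$ that vanishes at $v$ and at no point of $B$. Choose $f\in V_b(X)$ equal to $1/\ell$ on $B$, and $g\in V_a(X)$ equal to $1$ at $v$ and to $0$ on the rest of $A$. Then $g(1-\ell f)$ has degree at most $a+b+1$, and on $A\cup B$ it is the indicator function of $v$. The same works for $v\in B$ with the roles exchanged. Hence
$$H_X(a+b+1)\geq|A\cup B|=H_X(a)+H_X(b),$$
contrary to the hypothesis. Now apply Proposition \ref{prop:bases}.
\end{proof}

\subsection{Strictly Positive Multipliers}
To obtain a certificate we need a dimension count on every subset of $X$. The next lemma is the sign counting argument of \cite[Lemma 2.2 and Theorem 2.4]{BGP}, modified to take the zeros of $p$ into account.

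\begin{lemma}\label{lem:signs}
Let $p$ be nonnegative on $X$ with zero set $Z$, and let $W=\{f\in V_b(X): f|_Z=0\}$. Suppose that
\begin{equation}\label{eq:hereditary}
H_Y(a)+\dim W|_Y>|Y|\qquad\text{for all nonempty } Y\subseteq X\setminus Z.
\end{equation}
Then $p$ has an $(a,b)$-certificate of the form $1+\sum g_i^2$.
\end{lemma}

\begin{proof}
We want $p(1+\sum g_i^2)=\sum f_j^2$ with $g_i\in V_a(X)$ and $f_j\in W$. Both sides vanish on $Z$. If there is no solution, the two sides range over disjoint convex subsets of $\RR^{X\setminus Z}$, which are weakly separated by a non-zero $\mu\in\RR^{X\setminus Z}$. Scaling the $g_i$ and the $f_j$, and changing the sign of $\mu$ if necessary, we find that
$$\mu(f^2)\geq0\ \text{ for } f\in W,\qquad \mu(pg^2)\leq0\ \text{ for } g\in V_a(X).$$
Let $Y_+$ and $Y_-$ be the sets where $\mu$ is positive and negative, and let $Y$ be their union. If $f\in W$ vanishes on $Y_+$, the first inequality forces it to vanish on $Y_-$. Thus $\dim W|_Y\leq|Y_+|$. Since $p>0$ on $Y$, the second inequality gives $H_Y(a)\leq|Y_-|$ in the same way. This contradicts \eqref{eq:hereditary}.
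\end{proof}

For a finitely supported sequence $e$ we write
$$D(e)=\sum_{i\leq a}e_i-\sum_{i>b}e_i.$$
If $e$ is the $h$-vector of $Y$, then $D(e)=H_Y(a)+H_Y(b)-|Y|$.

\begin{corollary}\label{cor:upper}
Suppose that the $h$-vector $h$ of $X$ satisfies condition (i) of Theorem \ref{thm:optimal}. Then every strictly positive function on $X$ has an $(a,b)$-certificate, and every nonnegative $p\in V_r(X)$ has an $(a,b+r)$-certificate.
\end{corollary}

\begin{proof}
Let $Y\subseteq X$ be nonempty with $h$-vector $e$. Restriction maps $V_i(X)/V_{i-1}(X)$ onto $V_i(Y)/V_{i-1}(Y)$, so $e_i\leq h_i$. Hence $D(e)>0$, that is, $H_Y(a)+H_Y(b)>|Y|$. For strictly positive functions this is \eqref{eq:hereditary}. For the second claim use Lemma \ref{lem:signs} with $b+r$ in place of $b$. Then $W\supseteq pV_b(X)$, so $\dim W|_Y\geq H_Y(b)$.
\end{proof}

Zeros can really raise the degree, so strict positivity is needed in Theorem \ref{thm:optimal}. The set
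$$\{(1,0),(2,0),(3,0),(0,1),(0,2)\}$$
has $h$-vector $(1,2,2)$, which satisfies (i) for $a=b=1$. Suppose that $x_1u=\sum f_j^2$, where $u$ is $1$-sos and the $f_j$ are affine. Each $f_j$ is then a multiple of $x_1$. Therefore $u=cx_1$ at three points of the first axis, and so on the whole axis. This forces $c=0$, and $u$ is not a certificate. On subsets of the hypercube, duality shows that no such loss occurs once $\deg p\leq b$.

Let $|x|=x_1+\dots+x_n$ and $\chi(x)=(-1)^{|x|}$. The functional $\chi\in\RR^C$ annihilates $V_{n-1}(C)$. Since $H_C(t)=\sum_{i\leq t}\binom ni$, we have $H_C(t)+H_C(n-1-t)=2^n$. It follows that
\begin{equation}\label{eq:dual}
\{\mu\in\RR^C:\mu(f)=0\text{ for all } f\in V_t(C)\}=\chi\, V_{n-1-t}(C).
\end{equation}
This is the Cayley--Bacharach duality used in \cite{BGP}.

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}(1)]
We verify \eqref{eq:hereditary}. Let $Y\subseteq X\setminus Z$ be nonempty and let $\nu\in\RR^Y$ annihilate $W|_Y$. As a functional on $V_b(C)$, $\nu$ vanishes on the common kernel of the evaluations at the points of $Z$. So there is $\nu'\in\RR^Z$ such that $\nu+\nu'$ annihilates $V_b(C)$. By \eqref{eq:dual} and $n-1-b\leq a-1$, we get $\nu\in\chi V_{a-1}(Y)$. Therefore
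$$|Y|-\dim W|_Y\leq H_Y(a-1).$$
If $H_Y(a-1)<H_Y(a)$ we are done. Otherwise $V_a(Y)$ is closed under multiplication by the variables, so $H_Y(a)=|Y|$. In that case it is enough to know that $W|_Y\neq0$. This holds because $1\in W$ if $p$ is strictly positive, and $p\in W$ if $\deg p\leq b$.
\end{proof}

\section{Lower Bounds on Multipliers}

We first construct sets with a prescribed Hilbert function on which a linear polynomial is obstructed, and deduce Theorem \ref{thm:optimal}. We then treat the hypercube.

\subsection{Order ideals and points on parallel lines}
Write the coordinates of $\RR^n$ as $(x,y)$ with $y\in\RR^{n-1}$. We identify $(i,\beta)\in\NN\times\NN^{n-1}$ with the monomial $x^iy^\beta$, of degree $i+|\beta|$, and order $\NN^{n-1}$ componentwise. For a finite order ideal $\Delta\subset\NN^n$ put
$$\Gamma=\{\beta:(0,\beta)\in\Delta\},\qquad \lambda_\beta=\#\{i:(i,\beta)\in\Delta\}.$$
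We call $\Delta$ \emph{steep} if $\lambda_\beta+|\beta|\geq\lambda_\gamma+|\gamma|$ whenever $\beta\leq\gamma$ are in $\Gamma$. A \emph{realization} of $\Delta$ is a set consisting of $\lambda_\beta$ arbitrary distinct points of the line $\RR\times\{\beta\}$ for each $\beta\in\Gamma$.

Let $h$ be an $O$-sequence with $h_1\leq n$. Order monomials lexicographically with $x$ as the smallest variable, and let $\Delta(h)$ consist of the $h_i$ smallest monomials of degree $i$ for each $i$. Macaulay's theorem \cite{Macaulay} (see also \cite{Stanley78}) says that $\Delta(h)$ is an order ideal. It is steep, because replacing a factor $y_j$ by $x$ makes a monomial smaller. If $e\leq h$ is another $O$-sequence, then $\Delta(e)\subseteq\Delta(h)$.

Configurations of this kind are the usual way to realize Hilbert functions \cite{GMR}. We need the freedom to move the points along the lines, so we include a proof. Put
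$$\varphi_\beta(y)=\prod_j\binom{y_j}{\beta_j}.$$
For $\gamma\in\NN^{n-1}$ we have $\varphi_\beta(\gamma)=0$ unless $\gamma\geq\beta$, and $\varphi_\beta(\beta)=1$.

\begin{lemma}\label{lem:realization}
Let $X$ be a realization of a steep order ideal $\Delta$. The functions $x^i\varphi_\beta$ with $(i,\beta)\in\Delta$ and $i+|\beta|\leq t$ form a basis of $V_t(X)$. In particular the $h$-vector of $X$ counts the elements of $\Delta$ by degree.
\end{lemma}

\begin{proof}
Suppose that $\sum_{\beta\in\Gamma}c_\beta(x)\varphi_\beta$ vanishes on $X$, where $\deg c_\beta<\lambda_\beta$. If $\beta$ is minimal with $c_\beta\neq0$, then restricting to the line over $\beta$ shows that $c_\beta$ has $\lambda_\beta$ roots, which is impossible. This proves independence.

The space $V_t(X)$ is spanned by all $x^i\varphi_\beta$ with $i+|\beta|\leq t$. Those with $\beta\notin\Gamma$ vanish on $X$. It remains to consider $\beta\in\Gamma$ and $i\geq\lambda_\beta$. The function $x^i\varphi_\beta$ is supported on $X_\beta=\{(x,y)\in X:y\geq\beta\}$. The functions $x^j\varphi_\gamma$ with $(j,\gamma)\in\Delta$ and $\gamma\geq\beta$ are also supported on $X_\beta$. They are independent and there are $|X_\beta|$ of them, so their span contains $x^i\varphi_\beta$. Their degrees satisfy $j+|\gamma|<\lambda_\gamma+|\gamma|\leq\lambda_\beta+|\beta|\leq t$.
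\end{proof}

\subsection{Sets on which a linear polynomial has no multiplier}
We use the base packing theorem of Edmonds and Fulkerson \cite{EF}: matroids on a finite set $E$ with rank functions $r_1,\dots,r_N$ have pairwise disjoint bases if and only if
\begin{equation}\label{eq:packing}
\sum_jr_j(A)-|A|\ \geq\ \sum_jr_j(E)-|E|\qquad\text{for all } A\subseteq E.
\end{equation}
For a finite set $F\subset\NN^n$, let $D(F)$ be the number of its elements of degree at most $a$ minus the number of degree greater than $b$. For an order ideal $S\subseteq\Gamma$ put $\Delta_S=\Delta\cap(\NN\times S)$. If $\Delta$ is steep, then so is $\Delta_S$.

\begin{proposition}\label{prop:layers}
Let $\Delta$ be a nonempty steep order ideal. Suppose that $D(\Delta)\leq D(\Delta_S)$ for every order ideal $S\subseteq\Gamma$, including the empty one. Then $\Delta$ has a realization $X$ in the half-space $x>0$ on which some $\mu\in\RR^X$ obstructs the polynomial $x$.
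\end{proposition}

\begin{proof}
For $t,i\in\NN$ let $\Gamma_{t,i}=\{\beta:(i,\beta)\in\Delta,\ i+|\beta|\leq t\}$. Let $W_{t,i}\subseteq\RR^\Gamma$ be the span of the independent functions $\varphi_\beta$, $\beta\in\Gamma_{t,i}$. By Lemma \ref{lem:realization}, every realization $X$ satisfies
\begin{equation}\label{eq:split}
V_t(X)=\bigoplus_{i=0}^t x^iW_{t,i}.
\end{equation}

\emph{Step 1: choosing the layers.} We claim that there are sets $B_0,B_1,\dots\subseteq\Gamma$ such that each $\beta$ lies in at most $\lambda_\beta$ of them, and the restriction maps
$$W_{b,i}\to\RR^{B_{2i}},\qquad W_{a,i}\to\RR^{B_{2i+1}}$$
are bijective for all $i$. Only finitely many of these sets can be nonempty.

For $A\subseteq\Delta$ let $T\subseteq\Gamma$ be its projection, and set $r_{t,i}(A)=\dim W_{t,i}|_T$. This is the rank function of a linear matroid on $\Delta$. If the $a+b+2$ matroids $r_{a,0},\dots,r_{a,a},r_{b,0},\dots,r_{b,b}$ have pairwise disjoint bases, the projections of these bases are the required sets. Since $r_{t,i}(\Delta)=|\Gamma_{t,i}|$, the right side of \eqref{eq:packing} is $D(\Delta)$.

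To bound the left side, fix a term order and let $S$ be the set of exponents of the standard monomials of the vanishing ideal of $T$. This is an order ideal. It lies in $\Gamma$, since for $\beta\notin\Gamma$ the polynomial $\varphi_\beta$ vanishes on $T$ and has leading monomial $y^\beta$. The $\varphi_\beta$ with $\beta\in S$ have the same span as the $y^\beta$ with $\beta\in S$, so they form a basis of $\RR^T$. Consequently
$$r_{t,i}(A)\geq|S\cap\Gamma_{t,i}|.$$
Moreover, a non-zero term in $\det(\varphi_\beta(\gamma))_{\beta\in S,\gamma\in T}$ gives a bijection $\pi:S\to T$ with $\pi(\beta)\geq\beta$. As $\lambda$ is weakly decreasing,
$$|A|\leq\sum_{\gamma\in T}\lambda_\gamma\leq\sum_{\beta\in S}\lambda_\beta=|\Delta_S|.$$
The sum $\sum_i|S\cap\Gamma_{t,i}|$ counts the elements of $\Delta_S$ of degree at most $t$. So the left side of \eqref{eq:packing} is at least $D(\Delta_S)\geq D(\Delta)$, and the claim follows.

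\emph{Step 2: separating the scales.} For $R>1$ take the points $(R^{2j},\beta)$ with $\beta\in B_j$. There are at most $\lambda_\beta$ of them on the line over $\beta$, so we may complete them to a realization $X$ in $x>0$. Define
$$\mu(f)=\sum_j(-1)^jR^{-j^2}\sum_{\beta\in B_j}f(R^{2j},\beta).$$
By \eqref{eq:split}, any $f\in V_b(X)$ and $g\in V_a(X)$ can be written as
$$f=\sum_iR^{-2i^2}x^if_i,\qquad g=\sum_iR^{-2i^2-2i}x^ig_i,\qquad f_i\in W_{b,i},\quad g_i\in W_{a,i}.$$
Completing the squares in the exponents gives
\begin{align*}
\mu(f^2)&=\sum_j(-1)^j\sum_{\beta\in B_j}\Bigl(\sum_iR^{-(j-2i)^2/2}f_i(\beta)\Bigr)^2,\\
R^{-1}\mu(xg^2)&=\sum_j(-1)^j\sum_{\beta\in B_j}\Bigl(\sum_iR^{-(j-2i-1)^2/2}g_i(\beta)\Bigr)^2.
\end{align*}
These are quadratic forms on the spaces $\bigoplus_iW_{b,i}$ and $\bigoplus_iW_{a,i}$, which do not depend on $R$. As $R\to\infty$ they converge to
$$\sum_i\sum_{\beta\in B_{2i}}f_i(\beta)^2\qquad\text{and}\qquad-\sum_i\sum_{\beta\in B_{2i+1}}g_i(\beta)^2.$$
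By Step 1 the first limit is positive definite and the second is negative definite. Hence $\mu$ obstructs $x$ when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Corollary \ref{cor:upper} shows that (i) implies (ii), and (iii) is a special case of (ii). Suppose that (i) fails for $e$. Then $\Delta(e)$ is a nonempty steep order ideal in $\Delta(h)$ with $D(\Delta(e))\leq0$. Let $\Delta$ be minimal under inclusion among all such order ideals. By minimality, each $\Delta_S\neq\Delta$ has $D(\Delta_S)\geq0\geq D(\Delta)$. Proposition \ref{prop:layers} gives a realization $X_0$ of $\Delta$ in $x>0$ on which $x$ is not $(a,b)$-rsos.

Add points with $x>0$ to obtain a realization $X$ of $\Delta(h)$. By Lemma \ref{lem:realization} its $h$-vector is $h$. An $(a,b)$-certificate for $x$ on $X$ would restrict to a non-zero multiplier on $X_0$. So (iii) fails.
\end{proof}

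As an example take $h=(1,5,10,10,5,1)$, the $h$-vector of $\{0,1\}^5$, and $(a,b)=(2,3)$. Then \eqref{eq:BGP} holds with $k=2$ and $s=1$, but $e=(1,2,3,4,5,1)$ violates (i). Thus \eqref{eq:BGP} does not guarantee a certificate, and Theorem \ref{thm:tradeoff}(1) uses more than the Hilbert function of $C$.

\subsection{Functions on the hypercube}
Here the points are fixed, and we use the functional $\pm\chi/q$. For linear $q$ this is, up to scaling, the functional of Grigoriev and Laurent \cite{Grigoriev,Laurent}. Denominators with several consecutive half-integer roots were used in \cite{KLM}, where positivity is proved by symmetry reduction. We deduce positivity, and find the kernel, by counting the negative weights. Sign counts of this type appear in \cite{Blekherman}, and the sign pattern is the one from the approximation of parity by threshold functions in \cite{ABFR}.

\begin{lemma}\label{lem:kernel}
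Let $n=2k+s+1$, let $q$ be as in Theorem \ref{thm:cube}, and let $\mu=(-1)^{k+s}\chi/q\in\RR^C$. Then $\mu(f^2)\geq0$ for all $f\in V_{k+s}(C)$, with equality if and only if $f\in qV_k(C)$.
\end{lemma}

\begin{proof}
As a polynomial in $|x|$, $q$ has the simple roots $k+\frac12,\dots,k+s-\frac12$. So $\mu$ is positive on the levels $|x|=k,\dots,k+s$, and alternates in sign from there outwards. Since $k+s+1=n-k$, the set $N$ where $\mu<0$ consists of the levels $k-1,k-3,\dots$ and $n-k,n-k+2,\dots$. Hence
$$|N|=\sum_{i\leq k}\binom ni=\dim qV_k(C).$$
For $f\in V_{k+s}(C)$ and $g\in V_k(C)$ we have $\deg fg\leq n-1$, and so
\begin{equation}\label{eq:orth}
\mu(f\cdot qg)=\pm\sum_{v\in C}\chi(v)f(v)g(v)=0.
\end{equation}
In particular $\mu((qg)^2)=0$. If $qg$ vanishes on $N$, this forces $qg=0$. The restriction map $qV_k(C)\to\RR^N$ is therefore injective, and by the dimension count it is bijective.

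Given $f\in V_{k+s}(C)$, choose $g\in V_k(C)$ such that $f-qg$ vanishes on $N$. By \eqref{eq:orth} we have $\mu(f^2)=\mu((f-qg)^2)$. This is nonnegative, and it is zero only if $f=qg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
The values of $q$ on $C$ are odd integers, so $q^2-1\geq0$. A non-zero multiplier stays non-zero for a suitable choice of values for $x_{m+1},\dots,x_n$. We may therefore assume that $n=m$. Suppose that
\begin{equation}\label{eq:identity}
(q^2-1)\sum g_i^2=\sum f_j^2,\qquad g_i\in V_k(C),\quad f_j\in V_{k+s}(C),\quad g_1\neq0.
\end{equation}
Apply the functional $\mu$ of Lemma \ref{lem:kernel}. Since $\mu((qg_i)^2)=0$, we get $\sum\mu(g_i^2)+\sum\mu(f_j^2)=0$. By the lemma, all $g_i/q$ and $f_j/q$ lie in $V_k(C)$. These functions form another solution of \eqref{eq:identity}. Repeating the argument, we see that $g_1/q^l\in V_k(C)$ for every $l\geq0$.

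Let $c$ be the value of $q$ at a point where $g_1\neq0$. The indicator function of $\{q=c\}$ is a polynomial in $1/q$. Its product $g$ with $g_1$ is thus a non-zero element of $V_k(C)$, supported on at most $s$ levels. The average of a squarefree monomial of degree $d$ over the level $|x|=t$ is $\binom td/\binom nd$. So the average of $g^2$ over that level is a polynomial in $t$ of degree at most $2k$. It has at least $n+1-s=2k+2$ roots and hence vanishes identically. This contradicts $g\neq0$.

Conversely, if $2k+s\geq n$ then $H_C(k)+H_C(k+s)>2^n$, and Theorem \ref{thm:one} applies.
\end{proof}

\section{Applications}

In Section \ref{sec:binary} we complete the proof of the trade-off for certificates on the hypercube. In Section \ref{sec:converse} we return to multipliers that may vanish, and prove converses to Theorem \ref{thm:one}.

\subsection{Binary polynomial optimization}\label{sec:binary}
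A certificate for $p-c$ proves the bound $\min_Cp\geq c$. Theorem \ref{thm:tradeoff}(2) says for which degrees the true minimum of every polynomial of degree $r$ can be proved in this way.

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}(2)]
The first condition is sufficient by \eqref{eq:STKI}, with multiplier $1$. The second is sufficient by part (1).

For necessity, note that a multilinear polynomial vanishing off the face $x_1=\dots=x_j=1$ is divisible by $x_1\cdots x_j$. If $u$ is a certificate for $x_1\cdots x_r$ and $x_1\cdots x_ru=\sum f_i^2$, then some $f_i$ is non-zero and divisible by $x_1\cdots x_r$. So $b\geq r$ is always necessary.

It remains to exclude the case $a+b\leq n-1$ and $2b\leq n+r-2$. Put $j=\min(r-2,b-a-1)\geq0$ and $k=b-j-1\geq a$. Then
$$j+2k+2=2b-j=\max(2b-r+2,\ a+b+1)\leq n.$$
By Theorem \ref{thm:cube} with $s=1$, there is a nonnegative quadratic $p_1$ in $x_{j+1},\dots,x_{j+2k+2}$ that is not $(k,k+1)$-rsos. Let $p=x_1\cdots x_jp_1\in V_r(C)$. Suppose that $u$ is an $(a,b)$-certificate for $p$, with $pu=\sum f_i^2$ and $f_i\in V_b(C)$. Each $f_i$ is divisible by $x_1\cdots x_j$, so its restriction to the face $x_1=\dots=x_j=1$ has degree at most $b-j=k+1$. The restriction of $u$ is non-zero and $k$-sos. This contradicts the choice of $p_1$.
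\end{proof}

\begin{corollary}
Let $1\leq s\leq n/2$. The least $k$ such that all nonnegative elements of $V_{2s}(C)$ have $(k,k+s)$-certificates is $\max(\lceil(n-s)/2\rceil,s)$.
\end{corollary}

\begin{proof}
The two conditions of Theorem \ref{thm:tradeoff}(2) read $k\geq\lfloor n/2\rfloor$ and $k\geq\max(\lceil(n-s)/2\rceil,s)$. The first implies the second.
\end{proof}

For $s\leq n/3$, then, strict positivity of the multiplier costs nothing. The squares have degree $\lceil(n+s)/2\rceil$, compared with $\lfloor n/2\rfloor+s$ without a multiplier.

\subsection{Optimal bounds for non-zero multipliers}\label{sec:converse}
An \emph{SI-sequence} is a symmetric sequence $(h_0,\dots,h_\sigma)$ whose differences $h_i-h_{i-1}$, for $0\leq i\leq\sigma/2$, form an $O$-sequence. The $h$-vectors of simple polytopes are SI-sequences \cite{Stanley80}. Taking products of simplices, we see that so are the $h$-vectors of complete intersections.

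\begin{theorem}\label{thm:converse}
Let $H$ be either the Hilbert function $H(t)=\min\bigl(\binom{n+t}n,N\bigr)$ of $N$ general points in $\RR^n$, or a Hilbert function of $N$ points whose $h$-vector is an SI-sequence. If $H(a)+H(b)\leq H(a+b+1)$, then there is a set with Hilbert function $H$ on which some strictly positive linear polynomial is not $(a,b)$-rsos.
\end{theorem}

\begin{proof}
In both cases $H(a)+H(b)\leq N$. Write $z_+=\max(z,0)$.

In the first case this gives $\binom{n+a}n+\binom{n+b}n\leq N$. Let $\Delta$ be the steep order ideal with
$$\lambda_\beta=(a+1-|\beta|)_++(b+1-|\beta|)_+.$$
It has $\binom{n+a}n+\binom{n+b}n$ elements and contains all monomials of degree at most $\max(a,b)$. Also $D(\Delta_S)=0$ for every $S$. Take $X$ and $\mu$ from Proposition \ref{prop:layers}. By Lemma \ref{lem:realization}, the forms $\mu(f^2)$ and $-\mu(xg^2)$ are positive definite on the full spaces of polynomials of degree at most $b$ and $a$, respectively. This remains true if we add points of weight zero in $x>0$ and then move all the points slightly. In this way we obtain $N$ general points on which $x$ is positive and obstructed.

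In the second case symmetry gives $H(b)+H(\sigma-1-b)=N$, and so $a+b\leq\sigma-1$. Let $\Gamma$ be an order ideal with $h_i-h_{i-1}$ elements of each degree $i\leq\sigma/2$ and no others, and put $\lambda_\beta=\sigma+1-2|\beta|$. This defines a steep order ideal $\Delta$. Its elements over $\beta$ have degrees $|\beta|,\dots,\sigma-|\beta|$, so $\Delta$ has $h_i$ elements of degree $i$. The reflection $i\mapsto\sigma-i$ sends degrees at most $a$ to degrees greater than $b$. Hence each $\beta$ contributes at most $0$ to $D(\Delta)$, and $D(\Delta)\leq D(\Delta_S)$ for every $S$. Now apply Proposition \ref{prop:layers} and Lemma \ref{lem:realization}.
\end{proof}

In the plane we can treat every Hilbert function. We use a theorem of Davis \cite{Davis} (see also \cite{BGM}): if the $h$-vector of a finite planar set satisfies $h_t=h_{t+1}=c$ with $1\leq c\leq t$, then some subset has $h$-vector $(\min(h_i,c))_{i\geq0}$.

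\begin{theorem}\label{thm:plane}
Let $h$ be an $O$-sequence with $h_1\leq2$. The following are equivalent.
\begin{enumerate}
\item[(i)] For some $c\in\NN$ we have $\sum_{i\leq a}(h_i-c)_+>\sum_{i>b}(h_i-c)_+$.
\item[(ii)] On every $X\subset\RR^2$ with $h$-vector $h$, every nonnegative function is $(a,b)$-rsos.
\item[(iii)] On every such $X$, every strictly positive polynomial of degree at most one is $(a,b)$-rsos.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Delta=\Delta(h)\subset\NN^2$ and $m=\max h_i$. The order ideals in $\Gamma$ are the sets $S=\{0,\dots,c-1\}$ with $0\leq c\leq m$, and $\Delta_S$ has $\min(h_i,c)$ elements of degree $i$. Put $\delta(c)=D(\Delta_S)$. Condition (i) says that $\delta(c)<\delta(m)$ for some $c$. If it fails, then (iii) fails by Proposition \ref{prop:layers}. Clearly (ii) implies (iii).

Assume (i), and let $c<m$ be the largest point at which $\delta$ is minimal. We claim that $X$ has a subset $Y$ with $h$-vector $(\min(h_i,c))_{i\geq0}$. For $c=0$ we take $Y$ empty, with $H_Y=0$. Let $c\geq1$. For $j<m$ we have
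$$\delta(j+1)-\delta(j)=\min\bigl(\lambda_j,(a+1-j)_+\bigr)+\min\bigl(\lambda_j,(b+1-j)_+\bigr)-\lambda_j.$$
This is positive exactly when $j\leq\min(a,b)$ and $\lambda_j+2j\leq a+b+1$. It is positive for $j=c$ and not for $j=c-1$, so $\lambda_{c-1}\geq\lambda_c+3$. Now $h_i>j$ exactly when $j\leq i<j+\lambda_j$. Therefore $h_t=h_{t+1}=c$ for $t=c+\lambda_c$, and the claim follows from the theorem of Davis.

Suppose that $X$ has an $a$-basis $A$ disjoint from a $b$-basis $B$. We have $|A\cap Y|\leq H_Y(a)$ and $|B\cap Y|\leq H_Y(b)$, so
$$H_X(a)+H_X(b)\leq H_Y(a)+H_Y(b)+|X\setminus Y|.$$
This says that $\delta(m)\leq\delta(c)$, a contradiction. Proposition \ref{prop:bases} now gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFR}
J.~Aspnes, R.~Beigel, M.~Furst, and S.~Rudich.
\newblock The expressive power of voting polynomials.
\newblock {\em Combinatorica}, 14:135--148, 1994.

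\bibitem{BGM}
A.~Bigatti, A.~V. Geramita, and J.~C. Migliore.
\newblock Geometric consequences of extremal behavior in a theorem of Macaulay.
\newblock {\em Trans. Amer. Math. Soc.}, 346:203--235, 1994.

\bibitem{Blekherman}
G.~Blekherman.
\newblock Positive Gorenstein ideals.
\newblock {\em Proc. Amer. Math. Soc.}, 143:69--86, 2015.

\bibitem{BGP}
G.~Blekherman, J.~Gouveia, and J.~Pfeiffer.
\newblock Sums of squares on the hypercube.
\newblock {\em Math. Z.}, 284:41--54, 2016. Theorem numbers refer to arXiv:1402.4199.

\bibitem{BSV}
G.~Blekherman, G.~G. Smith, and M.~Velasco.
\newblock Sharp degree bounds for sum-of-squares certificates on projective curves.
\newblock {\em J. Math. Pures Appl.}, 129:61--86, 2019.

\bibitem{Davis}
E.~D. Davis.
\newblock Complete intersections of codimension $2$ in $\mathbb P^r$: the Bezout--Jacobi--Segre theorem revisited.
\newblock {\em Rend. Sem. Mat. Univ. Politec. Torino}, 43:333--353, 1985.

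\bibitem{EF}
J.~Edmonds and D.~R. Fulkerson.
\newblock Transversals and matroid partition.
\newblock {\em J. Res. Nat. Bur. Standards Sect. B}, 69B:147--153, 1965.

\bibitem{FSP}
H.~Fawzi, J.~Saunderson, and P.~A. Parrilo.
\newblock Sparse sums of squares on finite abelian groups and improved semidefinite lifts.
\newblock {\em Math. Program.}, 160:149--191, 2016.

\bibitem{GMR}
A.~V. Geramita, P.~Maroscia, and L.~G. Roberts.
\newblock The Hilbert function of a reduced $k$-algebra.
\newblock {\em J. London Math. Soc. (2)}, 28:443--452, 1983.

\bibitem{Grigoriev}
D.~Grigoriev.
\newblock Complexity of Positivstellensatz proofs for the knapsack.
\newblock {\em Comput. Complexity}, 10:139--154, 2001.

\bibitem{KLM}
A.~Kurpisz, S.~Lepp\"anen, and M.~Mastrolilli.
\newblock Tight sum-of-squares lower bounds for binary polynomial optimization problems.
\newblock In {\em Proceedings of ICALP 2016}. arXiv:1605.03019.

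\bibitem{Lasserre}
J.~B. Lasserre.
\newblock Global optimization with polynomials and the problem of moments.
\newblock {\em SIAM J. Optim.}, 11:796--817, 2001.

\bibitem{Laurent}
M.~Laurent.
\newblock Lower bound for the number of iterations in semidefinite hierarchies for the cut polytope.
\newblock {\em Math. Oper. Res.}, 28:871--883, 2003.

\bibitem{Macaulay}
F.~S. Macaulay.
\newblock Some properties of enumeration in the theory of modular systems.
\newblock {\em Proc. London Math. Soc. (2)}, 26:531--555, 1927.

\bibitem{Parrilo}
P.~A. Parrilo.
\newblock Semidefinite programming relaxations for semialgebraic problems.
\newblock {\em Math. Program.}, 96:293--320, 2003.

\bibitem{STKI}
S.~Sakaue, A.~Takeda, S.~Kim, and N.~Ito.
\newblock Exact semidefinite programming relaxations with truncated moment matrix for binary polynomial optimization problems.
\newblock {\em SIAM J. Optim.}, 27:565--582, 2017.

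\bibitem{Stanley78}
R.~P. Stanley.
\newblock Hilbert functions of graded algebras.
\newblock {\em Adv. Math.}, 28:57--83, 1978.

\bibitem{Stanley80}
R.~P. Stanley.
\newblock The number of faces of a simplicial convex polytope.
\newblock {\em Adv. Math.}, 35:236--238, 1980.

\end{thebibliography}

\end{document}
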